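\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\sep}{\,|\,}
\newcommand{\Msg}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uu}{\underline{u}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Existence of Coalition-Proof Disclosure Equilibria:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gieczewski and Titova (2026) prove that a disclosure game has a coalition-proof equilibrium whenever the sender's payoff satisfies betweenness, whatever the evidence. Their proof orders each level set of the payoff by means of separating hyperplanes and an induction on dimension. We replace this construction with a counting argument. A best coalition that leaves behind types who can earn more can be exchanged for another best coalition by admitting a set of high value and dropping a set of low value. These exchanges cannot cycle, because around a cycle every type would be admitted as often as it is dropped. The argument yields the full theorem, including termination and uniqueness, and covers their theorem for quasiconcave payoffs with complete messages at the same time.
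\end{abstract}

\section{Introduction}

In a disclosure game, a privately informed sender tries to influence a receiver using messages that only some of his types can produce. In the classic models he can prove all that he knows, and his information unravels \citep{grossman,milgrom}. When he can prove less, there are often many perfect Bayesian equilibria (PBE). \citet{GT}, henceforth GT, discard those in which a group of sender types would gain from a correctly understood joint deviation. The surviving \emph{coalition-proof} PBE are the outputs of a greedy algorithm that repeatedly removes a best available coalition of types. The algorithm can get stuck, because the types left behind may be able to earn more than those just removed. GT give four conditions under which some run of it finishes.

This paper gives a short proof of the hardest of these results, GT's Theorem~2: if the sender's payoff satisfies \emph{betweenness}, a coalition-proof PBE exists for every message mapping. The difficulty lies in breaking ties among best coalitions. GT break them by constructing a complete order on each level set of the payoff (their Lemma~E.2). The construction is an induction on dimension with four cases, the last of which ranks beliefs along a one-parameter family of separating hyperplanes.

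We show that no order needs to be constructed. Let $w$ be the best coalition payoff, and call the payoff from pooling a set of types its \emph{value}. If a best coalition leaves behind types who can earn more than $w$, we can pass to another best coalition by admitting a set of value above $w$ and possibly dropping a set of value below $w$. Suppose that repeating this exchange brought us back to an earlier set of types. The admitted sets and the dropped sets would then add up to the same population. By betweenness, that population would have value both above and below $w$. So the exchanges stop, and they stop at a coalition that the algorithm can safely remove.

The same proof covers GT's Theorem~1, on quasiconcavity and message completeness, so we state the two results together as Theorem~\ref{thm:main}. Its only outside ingredient is Kakutani's theorem, on which GT's proof under betweenness also rests. We prove every auxiliary fact that we use. To complete the account of the four conditions, we also include short proofs for cheap talk and for payoff degradation; there the ideas are GT's, and we only shorten the route.

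\subsection*{A Motivating Example}

The following game shows that ties matter, and that they cannot always be resolved by enlarging a coalition.

\begin{example}\label{ex:tie}
Three types are equally likely. Type $2$ can send only $a$, type $3$ can send only $b$, and type $1$ can send either.\footnote{The message mapping is that of GT's Example~3, with a different payoff.} At belief $\mu$, the sender receives
\[
v(\mu)=\min\{e-1,0\}+\max\{e-4,0\},\qquad\text{where } e=2\mu(1)+6\mu(3).
\]
\end{example}

This payoff is non-decreasing in $e$, so it satisfies betweenness. Types $\{1,2\}$ can pool on $a$, and types $\{1,3\}$ can pool on $b$. Both coalitions earn $0$. No coalition contains all three types: $a$ pays less than $0$ unless type $1$ always sends it, and $b$ pays more than $0$ unless type $1$ always sends it, so the two messages never pay the same. Removing $\{1,2\}$ leaves type $3$ with payoff $2$, and the algorithm is stuck. The exchange admits type $3$, of value $2$, and drops type $2$, of value $-1$. It arrives at $\{1,3\}$, after whose removal the algorithm finishes.

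\subsection*{Related Literature}

The closest work is GT, to whom the model, the solution concept, and all three theorems below are due. We know of no other proof of their betweenness theorem. Two of our steps come from their proof: extracting a coalition from the best-paid types in an auxiliary equilibrium, and applying this to the union of two successive coalitions. GT take the resulting step once, to contradict maximality in their order. Our contribution is to iterate it and rule out cycles by counting.

Counting arguments of this kind are familiar from the cancellation conditions of \citet{KPS} and from the characterizations of weighted voting games by \citet{elgot} and \citet{TZ}; see \citet{GS} for an account. In that literature, the hard direction produces weights by linear separation. The easy direction observes that trading members cannot turn a list of heavy sets into a list of light ones. We need only the analogue of the easy direction.

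Coalition proofness descends from the refinements of \citet{farrell} and \citet{MOP}. For disclosure games, \citet{BC} study a related refinement and the completeness condition, and \citet{HKP} use betweenness in their analysis of evidence games. Our treatment of cheap talk, like GT's, uses the device of \citet{LR} of moving posteriors along line segments until they all pay the same.

Sections~\ref{sec:model} and~\ref{sec:coalitions} recall the setting. Section~\ref{sec:cp} reduces existence to a statement about one step of the algorithm, Section~\ref{sec:existence} gives the existence results, and Section~\ref{sec:conclusion} closes. The appendix contains all proofs, with the new argument in Appendix~\ref{app:main}.

\section{Model}\label{sec:model}

The sender's type $\theta\in\Theta$ has prior distribution $\mu^0$, and he chooses a message in $M(\theta)$. If the receiver then holds belief $\mu\in\Delta\Theta$, the sender's payoff lies in $V(\mu)=[\uv(\mu),\ov(\mu)]$. We call this game $G$ and maintain GT's hypotheses.

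\begin{assumption}
The set $\Theta$ has $n<\infty$ elements, $\mu^0$ has full support, and each $M(\theta)$ is finite and non-empty. The correspondence $V$ is upper hemicontinuous, and its values are non-empty compact intervals.
\end{assumption}

Thus $V$ is bounded and has a closed graph, $\ov$ is upper semicontinuous, and $\uv$ is lower semicontinuous.

\paragraph{Useful notation.} Let $\Msg:=\bigcup_\theta M(\theta)$, and let $P(m)$ be the set of types with access to $m$. The \emph{preimage} of $X\subseteq\Msg$ in $R\subseteq\Theta$ is $M_R^{-1}(X):=R\cap\bigcup_{m\in X}P(m)$. For non-empty $C\subseteq\Theta$, let $\mu^0_C\in\Delta\Theta$ be the prior conditional on $C$, and call $\ov(C):=\ov(\mu^0_C)$ the \emph{value} of $C$. We write $\one_C$ for the indicator of $C$ and $\delta_\theta$ for the point mass at $\theta$. An \emph{average} is a finite convex combination with positive weights.

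\paragraph{Strategies.} A strategy $\sigma$ on a non-empty set $C\subseteq\Theta$ gives each $\theta\in C$ a distribution $\sigma(\cdot\sep\theta)$ on $M(\theta)$. Its \emph{evidence} $X(\sigma)$ consists of the messages sent with positive probability. For $m\in X(\sigma)$, the posterior $\mu_\sigma(\cdot\sep m)$ is proportional to $\mu^0(\theta)\sigma(m\sep\theta)$ on $C$ and vanishes elsewhere. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\mu^0_C\text{ is an average of the posteriors }\mu_\sigma(\cdot\sep m),\quad m\in X(\sigma).
\end{equation}

\paragraph{Equilibrium.} Let $\F(m)$ be the set of posteriors that strategies on $\Theta$ can induce after $m$. A \emph{PBE} consists of a strategy $\sigma$ on $\Theta$, beliefs $\mu(\cdot\sep m)\in\F(m)$, and payoffs $r(m)\in V(\mu(\cdot\sep m))$, such that the beliefs agree with $\mu_\sigma$ on $X(\sigma)$ and each type $\theta$ sends only maximizers of $r$ over $M(\theta)$. The \emph{skeptical payoff} of $\theta$ is\footnote{The minimum exists because $\F(m)$ is non-empty and compact. If every type has a message other than $m$, then $\F(m)$ consists of all beliefs supported in $P(m)$. Otherwise every strategy uses $m$, and $\F(m)$ is a continuous image of the compact set of strategies.}
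\[
\uu(\theta):=\max_{m\in M(\theta)}\ \min_{\mu\in\F(m)}\uv(\mu).
\]

\section{Coalitions and Partitions}\label{sec:coalitions}

Throughout, $R$ denotes a non-empty subset of $\Theta$, and $G|_R$ is the game with only the types in $R$ present.

\begin{definition}
A \emph{coalition} of $G|_R$ is a triple $(C,\sigma,w)$, where $\sigma$ is a strategy on a non-empty \emph{type set} $C\subseteq R$, such that $M_R^{-1}(X(\sigma))=C$ and $w\in V(\mu_\sigma(\cdot\sep m))$ for all $m\in X(\sigma)$. We say that it \emph{pays} $w$. The set of coalition payoffs in $G|_R$ is $\W_R$.
\end{definition}

For instance, if $C=P(m)\cap R$ is non-empty, then \emph{pooling} its types on $m$ gives a coalition that pays $\ov(C)$. Successive coalitions also combine to a preimage. If $(C,\sigma,w)$ is a coalition of $G|_R$ and $(H,\tau,w')$ is a coalition of $G|_{R\setminus C}$, then
\begin{equation}\label{eq:union}
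C\cup H=M_R^{-1}\bigl(X(\sigma)\cup X(\tau)\bigr),
\end{equation}
because a type in $R\setminus C$ has no message in $X(\sigma)$, and has one in $X(\tau)$ exactly when it lies in $H$.

A \emph{prefix} is a possibly empty sequence $(C_t,\sigma_t,w_t)_{t=1}^T$ whose $t$th term is a coalition of $G|_{R_t}$, where $R_1:=\Theta$ and $R_{t+1}:=R_t\setminus C_t$. The sets $C_t$ are its \emph{cells}, and $R_{T+1}$ is its \emph{residual}. A \emph{partition} is a prefix with empty residual. By the definition of a coalition, no type in $R_{t+1}$ can send a message in $X(\sigma_t)$.

\begin{lemma}\label{lem:basic}
Each $\W_R$ is non-empty and compact, so $W(R):=\max\W_R$ exists. If $R$ is the residual of a prefix, then $W(R)\geq\uu(\theta)$ for all $\theta\in R$.
\end{lemma}

\section{Coalition-Proof PBE}\label{sec:cp}

\begin{definition}
A partition is a \emph{PBE partition} if $w_1\geq\dots\geq w_T$ and $w_t\geq\uu(\theta)$ whenever $\theta\in C_t$. It is \emph{coalition-proof} if there is no $w$ for which $\Theta(w):=\bigcup_{t:\,w_t<w}C_t$ is non-empty and $G|_{\Theta(w)}$ has a coalition paying $w$. A \emph{coalition-proof PBE} is a PBE in which the cells of such a partition follow their strategies and receive their payoffs.
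\end{definition}

The \emph{greedy algorithm} builds a prefix one step at a time, starting with $w_0:=\infty$. While $R_t\neq\varnothing$, it selects any coalition of $G|_{R_t}$ whose payoff is largest among the coalition payoffs in
\[
J_t:=\Bigl[\max_{\theta\in R_t}\uu(\theta),\ w_{t-1}\Bigr].
\]
A run \emph{halts}, without output, if there is no such coalition. Otherwise it outputs a partition after at most $n$ steps. We need the following parts of GT's Propositions~1 and~2.

\begin{proposition}\label{prop:greedy}
The strategies and payoffs of any PBE partition are those of a PBE. The coalition-proof PBE partitions are exactly the outputs of the greedy algorithm.
\end{proposition}

Existence therefore turns on whether a best coalition can be removed without raising the best payoff of the types that remain.

\begin{definition}
A coalition of $G|_R$ is \emph{optimal} if it pays $W(R)$. An optimal coalition with type set $C$ is \emph{safe} if $C=R$ or $W(R\setminus C)\leq W(R)$.
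\end{definition}

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item[(i)] If every $G|_R$ has a safe coalition, then a coalition-proof PBE exists.
\item[(ii)] If every optimal coalition of every $G|_R$ is safe, then no run halts, and the coalition-proof PBE partitions are exactly the partitions with $w_t=W(R_t)\leq w_{t-1}$ for all $t$.
\end{enumerate}
\end{lemma}

\section{Existence of Coalition-Proof PBE}\label{sec:existence}

\subsection{Betweenness, or Quasiconcavity and Message Completeness}\label{sec:main}

\begin{definition}
The envelope $\ov$ is \emph{quasiconcave} if $\ov(\lambda\mu+(1-\lambda)\mu')\geq\min\{\ov(\mu),\ov(\mu')\}$ for all beliefs $\mu,\mu'$ and all $\lambda\in(0,1)$, and \emph{strictly} so if this is strict when $\mu\neq\mu'$. The payoff satisfies \emph{betweenness} if $\uv=\ov=:v$ and, for all such $\mu,\mu',\lambda$,
\[
\min\{v(\mu),v(\mu')\}\leq v(\lambda\mu+(1-\lambda)\mu')\leq\max\{v(\mu),v(\mu')\}.
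\]
Betweenness is \emph{strict} if both inequalities are strict when $v(\mu)\neq v(\mu')$.
\end{definition}

By induction, the weak inequalities extend to all averages. Under betweenness, $v$ is continuous.

\begin{definition}
The message mapping is \emph{complete} if the family $\{P(m):m\in\Msg\}$ is closed under unions. The game is \emph{generic} if distinct non-empty sets of types have distinct values.
\end{definition}

\begin{theorem}[GT, Theorems 1 and 2]\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] the payoff satisfies betweenness, or
\item[(b)] $\ov$ is quasiconcave and the message mapping is complete.
\end{enumerate}
Then a coalition-proof PBE exists. Moreover:
\begin{enumerate}
\item[(i)] Suppose that $G$ is generic, or that the betweenness in \textup{(a)} or the quasiconcavity in \textup{(b)} is strict. Then no run of the greedy algorithm halts, every run outputs a coalition-proof PBE partition, and these partitions are exactly the partitions with $w_t=W(R_t)\leq w_{t-1}$ for all $t$.
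\item[(ii)] If $G$ is generic, all coalition-proof PBE partitions have the same length, cells, and payoffs.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first says that a preimage becomes a coalition once a set of low value is dropped.

\begin{lemma}\label{lem:top}
Assume \textup{(a)} or \textup{(b)}, and let $D=M_R^{-1}(X)$ be non-empty. Then $G|_R$ has a coalition $(C,\sigma,w)$ with $C\subseteq D$ and $w\geq\ov(D)$, such that $D\setminus C$ is empty or has value below $w$. In case \textup{(b)}, we can take $C=D$.
\end{lemma}

In case (b), the types in $D$ simply pool. In case (a), we let them play an equilibrium using only the messages in $X$ and keep those who earn the most. Applying this to the union in \eqref{eq:union} gives the exchange.

\begin{lemma}\label{lem:exchange}
Assume \textup{(a)} or \textup{(b)}. Let $C$ be the type set of an optimal coalition of $G|_R$, and let $w:=W(R)$. Then $\ov(C)=w$. If the coalition is not safe, there are sets $\varnothing\neq H\subseteq R\setminus C$ and $L\subseteq C\cup H$ such that
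\begin{enumerate}
\item[(i)] $\ov(H)>w$ and $\ov(C\cup H)=w$;
\item[(ii)] $L=\varnothing$, or else we are in case \textup{(a)} and $\ov(L)<w$;
\item[(iii)] $(C\cup H)\setminus L$ is the type set of an optimal coalition of $G|_R$.
\end{enumerate}
\end{lemma}

If no coalition were safe, these exchanges would continue forever and would eventually cycle. Around a cycle, $\sum_i\one_{H_i}=\sum_i\one_{L_i}$, which is incompatible with the $H_i$ having values above $w$ and the non-empty $L_i$ having values below $w$. This gives existence. Under strictness or genericity, property (i) is already impossible, so every optimal coalition is safe.

\subsection{Cheap Talk and Message Completeness}\label{sec:cheap}

The message mapping has \emph{cheap-talk copies} if, for each $m$, at least $n$ messages $m'$ satisfy $P(m')=P(m)$.

\begin{theorem}[GT, Theorem 3]\label{thm:cheap}
Every game with a complete message mapping and cheap-talk copies has a coalition-proof PBE.
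\end{theorem}

Here the exchange never has to drop anyone, because the copies let the enlarged set spread its posteriors so that they all pay $W(R)$. An optimal coalition with the most types is therefore safe. Arguing directly in $G$ avoids GT's auxiliary game built from the quasiconcave closure of $\ov$.

\subsection{Payoff Degradation}\label{sec:degradation}

Let $v_{\min}:=\min_\mu\uv(\mu)$. The game satisfies \emph{payoff degradation} if, whenever $(C,\sigma,w)$ is a coalition of some $G|_R$ and $v_{\min}\leq w'\leq w$, some coalition of $G|_R$ with type set $C$ pays $w'$.

\begin{theorem}[GT, Theorem 4 and Proposition 4]\label{thm:degradation}
Under payoff degradation no run halts, so a coalition-proof PBE exists. Payoff degradation holds if $\uv\equiv v_{\min}$ \textup{(free disposal)}. It also holds if there are cheap-talk copies and $\uv(\delta_\theta)=v_{\min}$ for all $\theta$ \textup{(revelation aversion)}.
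\end{theorem}

In this case safety is unnecessary, since a coalition that earns too much can be made to accept the previous step's payoff.

\section{Conclusion}\label{sec:conclusion}

Existence under betweenness rests on the convexity of the two sets $\{v>w\}$ and $\{v<w\}$. Together with a fixed point, their convexity lets us exchange any unsafe optimal coalition for another optimal coalition, and it also prevents the exchanges from cycling. Since there are finitely many sets of types, this is enough, and the geometry of the level set $\{v=w\}$ never has to be examined.

\appendix
\section*{Appendix}

\section{Proofs for Sections~\ref{sec:coalitions} and~\ref{sec:cp}}

These are condensed versions of GT's arguments, included to make the paper self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Pooling shows that $\W_R\neq\varnothing$. Fix $C\subseteq R$ and consider the bounded set of pairs $(\sigma,w)$ for which $(C,\sigma,w)$ is a coalition of $G|_R$. Along a convergent sequence of such pairs, a message used in the limit is used by all late terms. It is therefore unavailable to $R\setminus C$, and its posteriors converge. Since $V$ has a closed graph, the limit is again a coalition. So $\W_R$ is a finite union of projections of compact sets.

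Now let $R$ be the residual of a prefix, let $\theta\in R$, and let $m\in M(\theta)$. No cell of the prefix uses $m$. Let those cells follow their strategies, let $C:=P(m)\cap R$ pool on $m$, and let the other types play arbitrarily. This shows that $\mu^0_C\in\F(m)$. Hence $W(R)\geq\ov(C)\geq\min_{\F(m)}\uv$. Maximizing over $m\in M(\theta)$ gives $W(R)\geq\uu(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
Take a PBE partition. Different cells use disjoint evidence, so when each follows its own strategy, the posterior after $m\in X(\sigma_t)$ is $\mu_{\sigma_t}(\cdot\sep m)$; set $r(m):=w_t$. After an unused message $m$, choose a belief minimizing $\uv$ on $\F(m)$, and let $r(m)$ be that minimum. A type $\theta\in C_t$ cannot send the evidence of earlier cells, obtains at most $w_t$ from that of later cells, and obtains at most $\uu(\theta)\leq w_t$ from unused messages. This is a PBE.

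A partition is a PBE partition exactly when $w_t\in J_t$ for all $t$, since every type in $R_t$ belongs to a cell $C_s$ with $s\geq t$. For such a partition, $\Theta(w)=R_t$ if $w_t<w\leq w_{t-1}$, and $\Theta(w)=\varnothing$ if $w\leq w_T$. So it is coalition-proof exactly when $\W_{R_t}\cap(w_t,w_{t-1}]=\varnothing$ for all $t$, that is, when $w_t=\max(\W_{R_t}\cap J_t)$ for all $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
If $W(R_t)\leq w_{t-1}$, then $W(R_t)\in J_t$ by Lemma~\ref{lem:basic}, so the permitted selections at step $t$ are exactly the optimal coalitions. This inequality holds at $t=1$, and selecting a safe coalition either ends the run or preserves the inequality at the next step. A run that always selects safe coalitions therefore outputs a partition, and Proposition~\ref{prop:greedy} gives (i). In (ii), every run is of this kind, so none halts and every output has $w_t=W(R_t)\leq w_{t-1}$ for all $t$. Conversely, by the first sentence, every partition with this property is an output.
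\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

We use the theorem of \citet{kakutani}: a correspondence from a non-empty compact convex subset of a Euclidean space to itself has a fixed point if its graph is closed and its values are non-empty and convex.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
In case (b), completeness gives a message $m$ with $P(m)\cap R=D$, and we pool on $m$.

In case (a), let $\Sigma:=\prod_{\theta\in D}\Delta(M(\theta)\cap X)$, and let $I$ be the compact interval $v(\Delta\Theta)$. Map $(\sigma,r)\in\Sigma\times I^X$ to the set of all $(\sigma',r')\in\Sigma\times I^X$ such that
\begin{itemize}
\item under $\sigma'$, each $\theta\in D$ sends only maximizers of $r$ over $M(\theta)\cap X$;
\item $r'(m)=v(\mu_\sigma(\cdot\sep m))$ for every $m\in X(\sigma)$.
\end{itemize}
The values are non-empty and convex. The graph is closed, because a message that a type sends in the limit is sent by that type in all late terms, and $v(\mu_\sigma(\cdot\sep m))$ is continuous in $\sigma$ wherever $m$ is used. Let $(\sigma,r)$ be a fixed point.

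Let $w$ be the maximum of $r$ on $X(\sigma)$, let $Y\subseteq X(\sigma)$ be the set of messages attaining it, and put $C:=M_R^{-1}(Y)\subseteq D$. A type in $C$ can obtain $w$, so it sends only messages in $Y$. A type in $D\setminus C$ has no message in $Y$. The two groups thus use disjoint evidence, and restricting $\sigma$ to either group leaves its posteriors unchanged. In particular, $(C,\sigma|_C,w)$ is a coalition of $G|_R$. By \eqref{eq:bayes}, $\mu^0_D$ is an average of posteriors with $v\leq w$, and if $D\neq C$, then $\mu^0_{D\setminus C}$ is an average of posteriors with $v<w$. Betweenness gives $\ov(D)\leq w$ and, if $D\neq C$, $\ov(D\setminus C)<w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
In both cases $\ov$ is quasiconcave, so by \eqref{eq:bayes} no coalition pays more than the value of its type set. By Lemma~\ref{lem:top}, every non-empty preimage in $R$ has value at most $w$. Since $C$ is such a preimage, $\ov(C)=w$.

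If the coalition is not safe, some coalition of $G|_{R\setminus C}$ pays more than $w$. Its type set $H$ has $\ov(H)>w$. Put $D:=C\cup H$. Since $\mu^0_D$ is an average of $\mu^0_C$ and $\mu^0_H$, quasiconcavity gives $\ov(D)\geq w$. Since $D$ is a preimage by \eqref{eq:union}, $\ov(D)=w$, proving (i). Lemma~\ref{lem:top}, applied to $D$, gives a coalition that pays at least $w$ and is therefore optimal. Let $L$ be the part of $D$ outside its type set. Then (ii) and (iii) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some $G|_R$ has no safe coalition, and put $w:=W(R)$. Starting from any optimal coalition, we can apply Lemma~\ref{lem:exchange} indefinitely. There are finitely many type sets, so we obtain a cycle $C^1,\dots,C^k,C^{k+1}=C^1$, with $k\geq1$, in which
\[
\one_{C^{i+1}}=\one_{C^i}+\one_{H_i}-\one_{L_i}
\]
and $H_i,L_i$ are as in that lemma. Summing over $i$ gives $\sum_i\one_{H_i}=\sum_i\one_{L_i}$. Multiplying pointwise by $\mu^0$ yields
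\[
\sum_{i}\mu^0(H_i)\,\mu^0_{H_i}=\sum_{i:\,L_i\neq\varnothing}\mu^0(L_i)\,\mu^0_{L_i}.
\]
The left side is nonzero, so some $L_i$ is non-empty and we are in case (a). Dividing by the total mass gives a belief $\mu$ that is both an average of beliefs with $v>w$ and an average of beliefs with $v<w$. By betweenness, $w<v(\mu)<w$, which is absurd. Hence every $G|_R$ has a safe coalition, and Lemma~\ref{lem:safe}(i) gives existence.

(i) If an optimal coalition were not safe, Lemma~\ref{lem:exchange} would give disjoint non-empty sets $C$ and $H$ with
\[
\ov(C)=\ov(C\cup H)<\ov(H).
\]
This violates genericity. Since $\mu^0_{C\cup H}$ is an average of the distinct beliefs $\mu^0_C$ and $\mu^0_H$, it also violates strict betweenness and strict quasiconcavity. So every optimal coalition is safe, and the claims follow from Lemma~\ref{lem:safe}(ii) and Proposition~\ref{prop:greedy}.

(ii) By (i) and Lemma~\ref{lem:exchange}, every coalition-proof PBE partition satisfies $\ov(C_t)=w_t=W(R_t)$. By genericity, $R_t$ determines $C_t$, and hence $w_t$ and $R_{t+1}$. Induction from $R_1=\Theta$ completes the proof.
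\end{proof}

\section{Proofs for Sections~\ref{sec:cheap} and~\ref{sec:degradation}}

Nothing in this appendix is needed for Theorem~\ref{thm:main}. The next lemma combines the constructions in GT's Lemma~F.3 and Proposition~4. It uses Carath\'eodory's theorem: a positive combination of vectors in $\mathbb{R}^n$ is a positive combination of at most $n$ of them \citep[Section~17]{rockafellar}.

\begin{lemma}\label{lem:split}
Assume cheap-talk copies. Let $w\in\mathbb{R}$, and let $\sigma$ be a strategy on $C=M_R^{-1}(X(\sigma))$. Suppose that each posterior $q$ of $\sigma$ is an average $\sum_i\lambda_ip_i$ of beliefs such that every segment $[q,p_i]$ meets both $\{\ov\geq w\}$ and $\{\uv\leq w\}$. Then some coalition of $G|_R$ with type set $C$ pays $w$.
\end{lemma}

\begin{proof}
The two sets are closed and cover $\Delta\Theta$, and their intersection is $K:=\{\mu:w\in V(\mu)\}$. By connectedness, each segment contains a point $q+s_i(p_i-q)$ of $K$, with $s_i\in[0,1]$. If some $s_i=0$, then $q\in K$. Otherwise $q$ is the average of these points with weights proportional to $\lambda_i/s_i$. So every posterior of $\sigma$ is an average of beliefs in $K$.

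Group the messages $m\in X(\sigma)$ according to $P(m)$. For a group $Z$, the vector $\theta\mapsto\mu^0(\theta)\sigma(Z\sep\theta)$, extended by zero outside $C$, is a positive combination of posteriors. It therefore equals $\sum_{j=1}^k\beta_jq_j$ for some $1\leq k\leq n$, $\beta_j>0$, and $q_j\in K$. Replace $Z$ by $k$ distinct copies $m_1,\dots,m_k$ with the same preimage, and let $\theta\in C$ send $m_j$ with probability $\beta_jq_j(\theta)/\mu^0(\theta)$. These probabilities sum to $\sigma(Z\sep\theta)$, so they vanish unless $\theta$ can send the copies. The posterior after $m_j$ is $q_j$. Doing this for every group leaves the preimage of the evidence unchanged and gives the required coalition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}]
Fix $R$, put $w:=W(R)$, and take an optimal coalition whose type set $C$ is as large as possible. If it is not safe, some coalition of $G|_{R\setminus C}$, with type set $H$, pays more than $w$. By \eqref{eq:union} and completeness, $D:=C\cup H$ equals $P(m)\cap R$ for some $m$. Pooling on $m$ is a coalition, so its only posterior satisfies $\uv(\mu^0_D)\leq\ov(D)\leq w$. That posterior is an average of the posteriors of the two coalitions, at each of which $\ov\geq w$. Lemma~\ref{lem:split} now gives an optimal coalition with type set $D\supsetneq C$, a contradiction. So the coalition is safe, and Lemma~\ref{lem:safe}(i) applies.
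\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degradation}]
Consider step $t$ of a run. If $W(R_t)\leq w_{t-1}$, then $W(R_t)\in J_t$ by Lemma~\ref{lem:basic}. Otherwise $t\geq2$, and degrading an optimal coalition shows that $w_{t-1}\in\W_{R_t}$. Also $w_{t-1}\in J_t$, because $w_{t-1}\in J_{t-1}$ and $R_t\subseteq R_{t-1}$. In either case the compact set $\W_{R_t}\cap J_t$ is non-empty, so the run continues. Proposition~\ref{prop:greedy} gives existence.

Finally, let $(C,\sigma,w)$ be a coalition of $G|_R$ and let $v_{\min}\leq w'\leq w$. Under free disposal, $(C,\sigma,w')$ is itself a coalition. Under revelation aversion, each posterior $q$ of $\sigma$ is an average of point masses $\delta_\theta$ with $\uv(\delta_\theta)\leq w'\leq\ov(q)$, so Lemma~\ref{lem:split} applies with target $w'$.
\end{proof}

\end{document}
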